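\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exam}[equation]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathcal Z}
\newcommand{\F}{\mathfrak F}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\dia}{dia}

\begin{document}

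\title{Separable extensions without a derivator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the modules over a separable exact monad on an algebraic triangulated category need not form the base of any strong stable derivator. This happens for actions of every nontrivial finite group, and for Galois descent along an extension of the ground field. We also construct finite group actions on admissible subcategories of derived categories of smooth complex projective varieties whose equivariant categories have no $\mathbb C$-linear dg enhancement.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}
Let $\T$ be an idempotent complete triangulated category and let $M$ be a separable exact monad on it. Balmer showed that the category of $M$-modules inherits the triangles of $\T$~\cite[Theorem 4.1]{Bal11}; for the octahedral axiom in general, see~\cite[\S 6]{HL26}. This category is called a \textbf{separable extension} of $\T$. Examples include Bousfield localizations, \'etale extensions~\cite{Bal16}, restriction to subgroups of finite index~\cite{BDS15}, and equivariant categories of finite group actions~\cite{Che15, Ela14}. The construction uses no model of $\T$, which raises a basic question: if $\T$ has an enhancement, does every separable extension of $\T$ have one?

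The answer is known to be yes when the monad interacts with the enhancement. Sosna~\cite{Sos12} and Elagin~\cite{Ela14} treat group actions that come from a dg category. Lagkas-Nikolos~\cite[\S 7]{LN18} treats monads that extend to a stable derivator. Ramzi~\cite[Theorem A]{Ram23} shows that a separable monoid in the homotopy category of a symmetric monoidal stable $\infty$-category always lifts, together with its modules. On the other side, there are triangulated categories without models~\cite{MSS07, RVdB20}. To our knowledge, none of them has been shown to be a separable extension of a category with a model, and those of~\cite{MSS07} cannot be.

We show that the answer is no, even for a very weak notion of enhancement. Say that a triangulated category \textbf{has a derivator} if it is equivalent to the base of a strong stable derivator defined on finite posets.\footnote{A strong stable derivator of any larger domain restricts to one on finite posets. A pretriangulated dg category, a stable model category or a stable $\infty$-category also gives one. So a category without a derivator has none of these enhancements.} Let $G$ be any nontrivial finite group. We prove the following.
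\begin{enumerate}
\item Over every field in which $|G|$ is invertible, $G$ acts on the perfect derived category $\T$ of a dg algebra in such a way that the triangulated category $\T^G$ has no derivator (Theorem~\ref{thm: group}).
\item For every nonempty affine variety $V$ over a field $k$ of characteristic zero there is a $k$-linear triangulated category with the following property. Its scalar extension to a finite extension $L$ of $k$ is algebraic if $V(L)\neq\emptyset$, and has no derivator if $V(L)=\emptyset$ (Theorem~\ref{thm: Galois}).
\item For a suitable smooth complex projective variety $Y$, the group $G$ acts $\mathbb C$-linearly on an admissible subcategory $\T\subset D^b(Y)$ in such a way that $\T^G$ has no $\mathbb C$-linear dg enhancement. This category $\T^G$ is a separable extension of $D^b(Y)$ itself (Theorem~\ref{thm: geometric}).
\end{enumerate}
Thus enhancements neither ascend nor descend along separable extensions, and the lifting hypotheses in~\cite{Ela14, LN18} cannot be removed.

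Our starting point is the method of Rizzardo and Van den Bergh~\cite{RVdB19, RVdB20}. They glue two dg categories along a functor that is coherent only to finite order, and they use that a triangulation does not see Hochschild classes of high degree of a function field. We write the obstruction to full coherence as a product of two such invisible classes. Enhancements then give solutions of bilinear equations, while the triangulated category does not depend on the solution. Hence a group can act on the triangulated category although it fixes no solution. There is a precedent in the theorem of Benson, Krause and Schwede~\cite{BKS04} on modules that are direct summands of realizable ones. In the last section we show that the mechanism is general: away from characteristic two, every gluing along an $A_7$-functor embeds in the equivariant category of an involution of an algebraic triangulated category (Theorem~\ref{thm: all gluings}).

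\section{Equivariant categories as separable extensions}
Throughout this section, $\T$ is an idempotent complete triangulated category and $G$ is a finite group whose order is invertible in $\T$. We put $\Hom^j(X,Y)=\Hom(X,\Sigma^jY)$ and regard $\T$ as a graded category. A triangle is then a triple of morphisms of degrees $0,0,1$.

\begin{defn}
An \textbf{exact action} of $G$ on $\T$ is an action by additive automorphisms of this graded category that preserve distinguished triangles. An object of the \textbf{equivariant category} $\T^G$ is an object $X$ with isomorphisms $\lambda_g:X\to gX$ such that $\lambda_{gh}=g(\lambda_h)\lambda_g$. For two such objects, $G$ acts on $\Hom^*_\T(X,Y)$ by $g\cdot f=\lambda_g^{-1}g(f)\lambda_g$, and the morphisms of $\T^G$ are the invariants. An object fixed by $G$ is regarded as equivariant with $\lambda_g=1$.
\end{defn}

The forgetful functor $\T^G\to\T$ has the left adjoint $\Ind X=\bigoplus_g gX$, and averaging gives a natural section of the counit. This identifies $\T^G$ with the modules over the separable exact monad $\bigoplus_g g$; see~\cite{Che15, Ela14}. All structure maps are natural for graded morphisms, so they commute with $\Sigma$. By~\cite[Theorem 4.1]{Bal11}, $\T^G$ is pre-triangulated, a triangle being distinguished exactly when it is so in $\T$. It is also idempotent complete. For completeness we prove the case of the octahedral axiom that we need; compare~\cite[\S 6]{HL26}.

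\begin{lem}\label{lem: octahedron}
The category $\T^G$ is triangulated.
\end{lem}
\begin{proof}
By~\cite[Appendix A]{Kra07}, the octahedral axiom is equivalent to the following statement. Given $f:X\to Y$, $f':X\to X'$ and distinguished triangles
\[
X\xrightarrow{f}Y\xrightarrow{j}Z\xrightarrow{h}\Sigma X,\qquad
X\xrightarrow{(f,-f')}Y\oplus X'\xrightarrow{(y\ x)}Y'\xrightarrow{\delta}\Sigma X,
\]
there is $c:Y'\to Z$ with $cy=j$ and $hc=\delta$ such that $(x,c,w)$ is distinguished, where $w=\Sigma f'\circ h$.

Given these data in $\T^G$, choose a solution $c$ in $\T$. Each $g\cdot c$ is again a solution. So there are $\phi_g:Z\to Z$ with $\phi_gc=g\cdot c$ and $w\phi_g=w$. Let $\bar c$ and $1+\psi$ be the averages of the $g\cdot c$ and of the $\phi_g$. Then $\bar c$ is invariant, $\bar cy=j$ and $h\bar c=\delta$. Since $\psi c=\bar c-c$, we get $\psi j=0$ and $h\psi c=0$; also $w\psi=0$. Hence $\psi=\alpha h=c\beta$ for some $\alpha,\beta$, and $\psi^3=\alpha(h\psi c)\beta=0$. So $(1,1,1+\psi)$ is an isomorphism from $(x,c,w)$ to $(x,\bar c,w)$, and $\bar c$ is a solution in $\T^G$.
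\end{proof}

\section{Truncated actions}\label{sec: truncated}
We use the conventions of~\cite[Chapter I]{Sei08} for cohomologically unital $A_\infty$-categories over a field $k$. We write $\Tw$ for twisted complexes, whose terms are finite formal sums of shifts and whose morphisms are matrices. For every $\U$, the triangulated category $H^0\Tw\U$ has a $k$-linear dg enhancement.

Throughout this section, the objects of the $A_\infty$-category $\U$ are divided between two full subcategories $\A$ and $\B$, with $\hom(X,B)=0$ for $X\in\A$ and $B\in\B$. We assume that $H^0\A\to H^0\Tw\A$ is an equivalence, and that $H^0\A$ and $H^0\Tw\B$ are idempotent complete.

These two categories form a semiorthogonal decomposition of $H^0\Tw\U$, which is therefore idempotent complete as well. Every object of it is isomorphic to a twisted complex
\[
\Cone(\delta:B\to X),\qquad B\in\Tw\B,\quad X\in\A .
\]
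Let $\G\subset\Tw\U$ be the full subcategory on these cones, and put $\T(\U)=H^0\G$. It is essential that $X$ is a single object of $\A$.

\begin{defn}
The \textbf{low operations} of $\U$ are the restrictions of the $\mu^d$ to those strings of morphisms that contain at most three morphisms of $\A$. A \textbf{truncated action} of $G$ on $\U$ is a $k$-linear action on each graded space $\hom(X,Y)$ that commutes with the low operations.
\end{defn}

\begin{prop}\label{prop: truncated}
The triangulated category $\T(\U)$ depends only on the low operations. In particular, a truncated action on $\U$ induces an exact action on $\T(\U)$.
\end{prop}
\begin{proof}
The equations defining the objects of $\G$ involve no morphism of $\A$. The operation $\mu^d_\G$ is a sum of operations of $\U$, applied to entries of the $d$ inputs and to entries of the twisting differentials. No entry of a twisting differential is a morphism of $\A$. So $\mu^1_\G$, $\mu^2_\G$ and $\mu^3_\G$ involve only low operations. The first two determine the graded category $H^*\G$.

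A triangle $(f,g,h)$ is distinguished if and only if it induces long exact sequences under all functors $\Hom(W,-)$ and the Toda bracket $\langle h,g,f\rangle$ contains the identity. Indeed, the second condition provides a morphism of the form $(1,1,\phi)$ from a distinguished triangle on $f$, and the first makes $\phi$ invertible. In $H^0\G$, Toda brackets agree up to a universal sign with triple Massey products, and these are computed from $\mu^1_\G,\mu^2_\G,\mu^3_\G$; compare~\cite[Lemma 3.7]{Sei08}. This proves the first claim. For the second, let $G$ act entrywise on morphisms and on twisting differentials.
\end{proof}

\section{Gluing along a system of equations}\label{sec: equations}
Throughout this section, $A$ is a $k$-algebra of finite global dimension which is finite dimensional over a central subfield. Modules are left modules, bimodules are $k$-central, and $\otimes=\otimes_k$. We write $D^b$ for the bounded derived category of finitely generated modules. Let $\A$ be a full dg subcategory of the bounded complexes of finitely generated projective $A$-modules that contains $0$, $A$ and a representative of each homotopy type.

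Let $\K$ be the dg category of $k$-linear dg functors from $\A$ to complexes of $A$-modules, with $A_\infty$-pre-natural transformations as morphisms. A morphism is a sequence $t=(t^0,t^1,\dots)$, where $t^j$ is a multilinear function of $j$ composable morphisms of $\A$. Let $\F^j$ be the dg ideal defined by $t^0=\dots=t^{j-1}=0$. Then $\F^i\F^j\subset\F^{i+j}$.

Fix $n\geq 2$ and a nonempty affine subspace $\Z$ of the space of $q\times q$ matrices over $k$. Consider the quiver with vertices $0,1,\dots,n,m$ and arrows
\[
p_i:i-1\to i\quad(1\leq i\leq n),\qquad u_i:0\to m,\quad v_i:m\to n\quad(1\leq i\leq q).
\]
Put $p=p_n\cdots p_1$. Let $C$ be the quotient of the path category by the relations
\begin{equation}\label{eq: relations}
\sum c_{ij}\,v_ju_i-c\,p,\qquad\text{whenever }\sum c_{ij}Z_{ij}=c\text{ for all }Z\in\Z .
\end{equation}
We also regard $C$ as a finite dimensional directed algebra. Let $\widetilde C$ be the dg path category with an additional arrow $\rho:0\to n$ of degree $-1$ for each element of a basis of the relations, $d\rho$ being that element. Since $0$ is a source and $n$ is a sink, $\widetilde C\to C$ is a quasi-isomorphism.

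Let $P_c=A\otimes C(c,-)$ be the projective $A\otimes C$-module of the vertex $c$. An arrow $c\to c'$ gives a map $P_{c'}\to P_c$. As $\Z$ is nonempty, $p\neq0$ in $C$. So $p_i:P_i\to P_{i-1}$ is injective, and we call its cokernel $S_i$. The algebra $A$ acts on the right of $P_c$ and $S_i$.

\begin{defn}\label{defn: configuration}
Fix $A$-bimodules $N_0,\dots,N_n$ and classes $e_i\in\Ext^1(N_{i-1},N_i)$. A \textbf{configuration} in a triangulated category $\D$ consists of a fully faithful exact functor $D^b(A\otimes C)\to\D$ and an object $E$ with $\Hom^*(E,E)=A^\op$ in degree zero, such that:
\begin{enumerate}
\item for $0\leq i\leq n$, the bimodule $\Hom^*(P_i,E)$ is $N_i$, placed in degree $-i$;
\item for $1\le i\le n$, the resulting extension of bimodules
\[
0\to N_i\to\Hom^{1-i}(S_i,E)\to N_{i-1}\to0
\]
has class $\pm e_i$.
\end{enumerate}
The \textbf{middle term} of the configuration is the graded bimodule $\Hom^*(P_m,E)$.
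\end{defn}

Now let $\Phi:\widetilde C\to\K$ be a dg functor, with values $\Phi_c$. Put $\B=\A\otimes\widetilde C^\op$, and write its objects as $P_c(Q)$ for $Q\in\A$. The assignment $P_c(Q)\mapsto\Hom_A(Q,\Phi_c(-))$ is a dg functor from $\B^\op$ to left $A_\infty$-modules over $\A$, and hence an $A_\infty$-bimodule. It defines an $A_\infty$-category $\U$ containing $\A$ and $\B$, with
\[
\hom(P_c(Q),X)=\Hom_A(Q,\Phi_c(X)),\qquad\hom(X,P_c(Q))=0 .
\]
Apart from the differential, the operations involving an element $x$ of the first space are
\begin{equation}\label{eq: operations}
\mu(f,x)=\pm\Phi_c(f)\,x,\qquad
\mu(f_j,\dots,f_1,x,f\otimes\gamma)=\pm\Phi(\gamma)^j(f_j,\dots,f_1)\,x\,f .
\end{equation}
The functor $P_c(Q)\mapsto Q\otimes C(c,-)$ induces an equivalence $H^0\Tw\B\simeq D^b(A\otimes C)$. So Section~\ref{sec: truncated} applies, and we write $\T(\Phi)$ for $\T(\U)$. This category is generated by $E=A\in\A$ and the objects $P_c=P_c(A)$. It is thus the perfect derived category of a dg $k$-algebra. By~\eqref{eq: operations}, \emph{the low operations depend only on $\Phi$ modulo $\F^4$.}

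We say that $\Phi$ \textbf{realizes} the classes $e_i$ if $H^*\Phi_i(A)$ is $N_i$ in degree $-i$, and the fibre of $\Phi(p_i)$, which is an $A_\infty$-functor, has as its cohomology at $A$ an extension of class $\pm e_i$. In that case $\T(\Phi)$ contains a configuration with middle term $H^*\Phi_m(A)$, because $S_i$ is the cone of $p_i$.

\begin{lem}\label{lem: action}
Suppose that $\Phi$ realizes the classes $e_i$ and that all $\Phi(u_i)$ and $\Phi(v_i)$ lie in $\F^4$. Let $G$ be a finite group of order invertible in $k$, acting on $\Phi_m$ by strict natural automorphisms without nonzero invariants. Then $G$ has a $k$-linear exact action on $\T(\Phi)$ such that $\T(\Phi)^G$ contains a configuration with middle term zero.
\end{lem}
\begin{proof}
Let $G$ act on the spaces $\hom(P_m(Q),X)$, for $X\in\A$, through $\Phi_m$, and trivially on all other morphism spaces of $\U$. An operation~\eqref{eq: operations} can fail to be equivariant only if $\gamma$ is one of the $u_i$ or $v_i$. These operations vanish for $j\leq3$. So we have a truncated action, and Proposition~\ref{prop: truncated} applies. The objects of $\A$ and of $\Tw\B$ are fixed, and the morphisms between them in $\T(\Phi)^G$ are the invariant ones. The action is trivial on every morphism space that occurs in Definition~\ref{defn: configuration} except the middle term, where it has no invariants.
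\end{proof}

\section{The obstruction to a derivator}\label{sec: obstruction}
In this section and the next, $n=8$ and $A=K=k(x_1,\dots,x_8)$. Write $\partial_i=\partial/\partial x_i$. Every $N_i$ is the bimodule $K$. The class $e_i$ is that of the extension $0\to K\to K^2\to K\to0$ in which $K^2$ has the standard left action and the right action
\begin{equation}\label{eq: jet}
(y,z)\cdot a=(ya+z\,\partial_i(a),\ za).
\end{equation}

\begin{prop}\label{prop: obstruction}
Let $\D$ be a triangulated category that has a derivator and contains a configuration.
\begin{enumerate}
\item If the middle term is zero, then $0\in\Z$.
\item If the middle term is the bimodule $K$ in degree $-4$, then $\Z$ has a $K$-point of rank at most $\binom84=70$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\D=\mathbb D(e)$. Let $O$ be the poset with two minimal and two maximal elements whose nerve is a circle, and mark one of its four edges. Put $I=O^8$. For an object $Y$ of $\D$ on which $K$ acts, consider the $I$-diagram all of whose values are $Y$, with $x_j$ on the marked edges in the $j$-th direction and identities on the other edges. A morphism between two such diagrams is the same as a morphism $Y\to Y'$ commuting with all the $x_j$. By Lemma~\ref{lem: lifting}, the diagrams of $E$, $P_c$ and $S_i$ lift to objects $\widetilde E$, $\widetilde P_c$ and $\widetilde S_i$ of $\mathbb D(I)$.

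The diagram of $P_c$ is $\mathcal L\otimes_KP_c$ for a local system $\mathcal L$ of lines on $I$. The algebra $\Ext^*(\mathcal L,\mathcal L)$ is $H=H^*(I;K)$, the exterior algebra on classes $\theta_1,\dots,\theta_8$ coming from the eight circles. The modules $P_c$ are projective, so Lemma~\ref{lem: Ext} gives
\[
\Hom^*(\widetilde P_{c'},\widetilde P_c)=H\otimes C(c,c'),
\]
compatibly with composition and with restriction to subposets.

Put $d_i=i$ and $d_m=4$, and in case (1) assume for now that $c\neq m$. The element $1\in K=\Hom^{-d_c}(P_c,E)$ commutes with the $x_j$. By Lemma~\ref{lem: lifting} it lifts to $\zeta_c\in\Hom^{-d_c}(\widetilde P_c,\widetilde E)$. Every value of the cone of $\zeta_c$ is annihilated by $\Hom^*(P_c,-)$. By the same lemma, this cone is annihilated by $\Hom^*(\widetilde P_c,-)$. Hence $\Hom^*(\widetilde P_c,\widetilde E)$ is the free right $H$-module on $\zeta_c$. The corresponding statement holds over every subposet of $I$.

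For $\gamma\in C(c,c')$, define $[\gamma]\in H^{d_{c'}-d_c}$ by $\zeta_c\circ\gamma=\zeta_{c'}\circ[\gamma]$. Since $H$ commutes with $C$, the map $\gamma\mapsto[\gamma]$ is $k$-linear and multiplicative.

We claim that $[p_i]$ is a nonzero multiple of $\theta_i$. Restrict to a copy of the $j$-th circle. There $[p_i]$ vanishes if and only if $\zeta_{i-1}\circ p_i$ does, that is, if and only if $\zeta_{i-1}$ factors through the cone $\widetilde S_i$ of $p_i$. Now $\Hom^*(S_i,E)$ is concentrated in degree $1-i$. So by Lemma~\ref{lem: lifting}, such a factorization exists exactly when $1\in N_{i-1}$ lifts to an element of $\Hom^{1-i}(S_i,E)$ commuting with $x_j$. By~\eqref{eq: jet} this means $\partial_i(x_j)=0$, that is, $i\neq j$. This proves the claim. Consequently $[p]=[p_8]\cdots[p_1]$ is a basis of $H^8$.

Define $Z_{ij}\in K$ by $[v_ju_i]=Z_{ij}[p]$. By~\eqref{eq: relations}, $Z$ is a $K$-point of $\Z$. In case (1), $\Hom^*(\widetilde P_m,\widetilde E)=0$ by Lemma~\ref{lem: lifting}. So $\zeta_0\circ u_i=0$ for all $i$, and $Z=0$. In case (2), $[v_ju_i]=[v_j][u_i]$, so the rank of $Z$ is at most $\dim_KH^4=70$.
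\end{proof}

\section{Group actions and Galois descent}
Take for $\A$ the category of finite direct sums of shifts of $K$, with zero differentials and standard bases. Let $\iota\in\K$ be the inclusion functor. A Hochschild cochain $K^{\otimes j}\to K$ extends to $j$-tuples of matrices: one uses the formula for a matrix product, with the cochain in place of the product of the entries, and with Koszul signs. This is the usual extension to the additive envelope. It gives a homomorphism of dg algebras
\[
C^*(K,K)\to\K(\iota,\iota)
\]
which sends $C^j(K,K)$ into $\F^j$. We regard a $j$-cochain as a morphism $\iota[i]\to\iota[i+j]$ of degree zero. Any $\Phi$ with
\begin{equation}\label{eq: long path}
\Phi_i=\iota[i]\quad(0\le i\le 8),\qquad\Phi(p_i)=\partial_i
\end{equation}
realizes the classes $e_i$. Indeed, the fibre of $\partial_i$ at $K$ is a shift of $K^2$, and $a\in K$ acts on it by a triangular matrix with diagonal entries $a$ and off-diagonal entry $\pm\partial_i(a)$.

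\begin{thm}\label{thm: group}
Let $G$ be a nontrivial finite group and $k$ a field in which $|G|$ is invertible. There is a $k$-linear exact action of $G$ on the perfect derived category $\T$ of a dg $k$-algebra such that the triangulated category $\T^G$ has no derivator.
\end{thm}
\begin{proof}
Take $q=1$ and $\Z=\{1\}$, so that the only relation is $vu=p$. Let $W$ be the augmentation ideal of $kG$. Then $W\neq0$ and $W^G=0$. Choose linear maps $s:k\to W$ and $t:W\to k$ with $ts=1$. Complete~\eqref{eq: long path} by
\[
\Phi_m=W\otimes\iota[4],\quad\Phi(u)=s\otimes\partial_4\partial_3\partial_2\partial_1,\quad
\Phi(v)=t\otimes\partial_8\partial_7\partial_6\partial_5,\quad\Phi(\rho)=0,
\]
where the products are cup products. This is a dg functor because $\Phi(v)\Phi(u)=\Phi(p)$. Lemma~\ref{lem: action} gives an action on $\T=\T(\Phi)$ such that $\T^G$ contains a configuration with middle term zero. The category $\T^G$ is triangulated by Lemma~\ref{lem: octahedron}. Since $0\notin\Z$, it has no derivator by Proposition~\ref{prop: obstruction}.
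\end{proof}

\begin{rem}
By~\cite[\S 7]{LN18}, the levelwise modules over a cocontinuous separable monad on an idempotent complete strong stable derivator form a strong stable derivator. So the exact monad $\bigoplus_gg$ of Theorem~\ref{thm: group} does not extend to such a monad on any derivator with base $\T$.
\end{rem}

Let $\D$ be an idempotent complete $k$-linear triangulated category and $L/k$ a finite separable extension. The \textbf{scalar extension} $\D_L$ is the category of modules over the separable monad $L\otimes-$; see~\cite{Bal11, Sos14}.

\begin{thm}\label{thm: Galois}
Let $k$ be a field of characteristic zero and $V$ a nonempty affine $k$-scheme of finite type. There is an idempotent complete $k$-linear triangulated category $\D$ such that, for every finite extension $L/k$, the category $\D_L$ is triangulated and:
\begin{enumerate}
\item if $V(L)\neq\emptyset$, then $\D_L$ has an $L$-linear dg enhancement;
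\item if $V(L)=\emptyset$, then $\D_L$ has no derivator.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{The equations.} After adding variables, $V$ is defined by equations of degree at most two in $z_1,\dots,z_l$. Write them as $\sum a_{ij}z_iz_j=0$, where $z_0=1$. Let $\Z$ consist of the block matrices $\operatorname{diag}(1_{69},X)$ in which $X=(X_{ij})_{0\le i,j\le l}$ is symmetric, has $X_{00}=1$, and satisfies the equations $\sum a_{ij}X_{ij}=0$. Over any extension field of $k$, such a block matrix has rank at most $70$ if and only if $X_{ij}=z_iz_j$ for a point $z$ of $V$. In particular $\Z$ has a point over $\bar k$. Being an affine subspace, it is nonempty over $k$.

\emph{Fields with a point.} Call a finite extension $L\subset\bar k$ of $k$ \emph{split} if $V(L)\neq\emptyset$. For split $L$, choose an $L$-point $Z$ of $\Z$ of rank at most $70$. We work over the ground field $L$, with $K_L=L(x_1,\dots,x_8)=L\otimes K$.

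Let $\Lambda$ be the exterior $L$-algebra on $\partial_1,\dots,\partial_8$. The pairing $\Lambda^4\times\Lambda^4\to\Lambda^8$ is perfect of rank $70$. So there are $\bar u_i,\bar v_j\in\Lambda^4$ with $\bar v_j\bar u_i=Z_{ij}\,\partial_8\cdots\partial_1$. By graded commutativity, $\Lambda$ maps to $HH^*(K_L/L)$. Complete~\eqref{eq: long path} by putting $\Phi_m=\iota[4]$ and taking for $\Phi(u_i)$ and $\Phi(v_j)$ cocycles representing $\bar u_i$ and $\bar v_j$. Each relation $d\rho$ is then sent to the coboundary of a $7$-cochain, which we take as $\Phi(\rho)$.

All of $\Phi(u_i)$, $\Phi(v_j)$ and $\Phi(\rho)$ lie in $\F^4$. So the low operations are independent of all choices, including $Z$, and they are obtained by extension of scalars from operations over $k$. By Proposition~\ref{prop: truncated}, the triangulated category $\T_L=\T(\Phi)$ depends only on $L$, and $\operatorname{Aut}(L/k)$ acts on it exactly. An inclusion $L\subset L'$ of split fields gives an exact functor $\T_L\to\T_{L'}$, which extends scalars on morphism spaces.

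\emph{Descent.} For any finite extension $L$, choose a split field $L'\supset L$ which is Galois over $k$. Put
\[
\D(L)=(\T_{L'})^{\Gal(L'/L)},\qquad\D=\D(k).
\]
These categories are triangulated and idempotent complete. Galois descent for vector spaces gives two facts. First, $L'\otimes_L\Hom_{\D(L)}(X,Y)=\Hom_{\T_{L'}}(X,Y)$. Second, $\Ind X\cong X^{\oplus[L':L]}$ for every fixed object $X$. Every object is a summand of an induced one, so the second fact shows that $E$ and the $P_c$ generate $\D(L)$ as a thick subcategory.

It follows that enlarging $L'$ gives a fully faithful exact functor whose image contains the generators, hence an equivalence. For the same reason, $\T_L\to\D(L)$ is an equivalence when $L$ is split.

The restriction functor $\D\to\D(L)$ extends scalars on morphism spaces. Every object and every distinguished triangle of $\D(L)$ is a summand of one coming from $\D$, namely of the one induced from $\T_{L'}$. So $\D(L)$ is the idempotent completion of the category with the objects of $\D$ and the morphisms $L\otimes\Hom_\D$. The same description holds for $\D_L$ and its triangles, since modules over a separable monad are naturally summands of free ones. Hence $\D_L\simeq\D(L)$, and (1) follows.

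The objects $E$, $P_c$ and $S_i$ are defined over $k$. Taking invariants shows that $\D(L)$ contains a configuration over the ground field $L$, with middle term $K_L$ in degree $-4$. If $\D(L)$ has a derivator, Proposition~\ref{prop: obstruction} gives a $K_L$-point of $V$. As $L$ is infinite, we can specialize the $x_i$ to obtain an $L$-point. This proves (2).
\end{proof}

\begin{exam}
Take $k=\mathbb R$ and $V=\{z^2+1=0\}$. We obtain a real triangulated category $\D$ without a derivator whose complexification is algebraic. Each of the categories $\D_{\mathbb C}$ and $\D=(\D_{\mathbb C})^{\mathbb Z/2}$ is a separable extension of the other.
\end{exam}

\section{Smooth projective varieties}
The preceding examples have infinite dimensional morphism spaces over $k$. To obtain finite dimensional ones we use a derivation of the ground field itself. In this section we exclude only $k$-linear enhancements.

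Throughout this section, $k$ has characteristic zero and contains an element $\lambda$ transcendental over $\mathbb Q$; for instance $k=\mathbb C$. Choose a derivation $\partial$ of $k$ with $\partial\lambda=\lambda$.

\begin{lem}\label{lem: invisible}
There are a finite dimensional directed $k$-algebra $A$ and a class $\omega\in HH^2(A/k)$ such that $\omega^8\neq0$, while the induced morphism $X\to\Sigma^2X$ is zero for every $X\in D^b(A)$.
\end{lem}
\begin{proof}
Let $\Pi$ be the face poset of a triangulation of $\mathbb{CP}^8$. Let $w$ be a normalized integral $2$-cocycle on its nerve that generates $H^2$. Let $A$ have the basis $b_{xy}$, for $x\leq y$ in $\Pi$, with nonzero products
\[
b_{xy}b_{yz}=\lambda^{w(x,y,z)}b_{xz}.
\]
We may compute $HH^*(A/k)$ with cochains relative to the separable subalgebra spanned by the $b_{xx}$. Such a cochain sends $(b_{x_0x_1},\dots,b_{x_{j-1}x_j})$ to a scalar $\varphi(x_0,\dots,x_j)$ times the product of its inputs. As in~\cite{GS83}, this identifies the relative cochain algebra with the simplicial cochain algebra of $\Pi$. So $HH^*(A/k)=k[\omega]/(\omega^9)$, where $\omega$ corresponds to $w$.

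Define a $\mathbb Q$-linear map $\nabla:A\to A$ by $\nabla(\alpha b_{xy})=\partial(\alpha)b_{xy}$. Since $\partial(\lambda^r)=r\lambda^r$, we have
\[
\nabla(ab)-\nabla(a)b-a\nabla(b)=\omega(a,b).
\]
Thus $\omega:A\to\Sigma^2A$ becomes zero in the derived category of $A\otimes_{\mathbb Q}A^\op$. The morphism $\omega\otimes^{\mathbf L}_AX$ depends only on the image of $\omega$ in that category.
\end{proof}

\begin{thm}\label{thm: geometric}
Let $G$ be a nontrivial finite group. There are a smooth projective $k$-variety $Y$, an admissible subcategory $\T\subset D^b(Y)$ generated by an exceptional collection, and a $k$-linear exact action of $G$ on $\T$, such that $\T^G$ has no $k$-linear dg enhancement. Moreover, $\T^G$ is the category of modules over a $k$-linear separable exact monad on $D^b(Y)$.
\end{thm}
\begin{proof}
\emph{The action.} Take $A$ and $\omega$ as in Lemma~\ref{lem: invisible}, and put $n=16$, $q=1$, $\Z=\{1\}$. Write $\omega^8$ as a Yoneda product $e_{16}\cdots e_1$ of classes $e_i\in\Ext^1(N_{i-1},N_i)$, where the $N_i$ are finite dimensional bimodules and $N_0=N_{16}=A$. Choose finite projective bimodule resolutions $R_i$ of the $N_i$, with $R_0=R_{16}$. Put $\Phi_i=R_i[i]\otimes_A-$, and let $\Phi(p_i)$ be induced by a chain map representing $e_i$.

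A chain map representing $\omega$ gives a closed endomorphism of $\Phi_0$ of degree two. By Lemma~\ref{lem: invisible} it is null-homotopic on each object of $\A$. A choice of such homotopies is a morphism $(\eta^0,0,\dots)$ of $\K$. Subtracting its boundary gives a cohomologous endomorphism $\omega'\in\F^1$. With $W,s,t$ as in the proof of Theorem~\ref{thm: group}, put
\[
\Phi_m=W\otimes\Phi_0[8],\qquad\Phi(u)=s\otimes\omega'^4,\qquad\Phi(v)=t\otimes\omega'^4 .
\]
Then $\Phi(v)\Phi(u)-\Phi(p)$ is a boundary, and we take a primitive as $\Phi(\rho)$. The functor $\Phi$ realizes the $e_i$, and $\Phi(u),\Phi(v)\in\F^4$. By Lemma~\ref{lem: action}, $G$ acts on $\T=\T(\Phi)$, and $\T^G$ contains a $k$-linear configuration with middle term zero.

\emph{The obstruction.} Suppose that $\mathcal E$ is a $k$-linear dg enhancement of $\T^G$, and put $P=\bigoplus_cP_c$. The dg algebras $\mathcal E(P,P)$ and $\mathcal E(E,E)$ have cohomology in degree zero, so they are quasi-isomorphic to $(A\otimes C)^\op$ and $A^\op$. Hence $\mathcal E(P,E)$ gives a complex $X$ of $(A\otimes C,A)$-bimodules. Its components $X_c$ at the vertices form a functor from $C$ to the derived category of $A$-bimodules, with $X_i\cong N_i[i]$ and $X_m\cong0$.

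The fibre of $p_i:X_{i-1}\to X_i$ is $\mathbf R\Hom_{A\otimes C}(S_i,X)$. The equivalence between $D^b(A\otimes C)$ and the thick subcategory generated by $P$ that is defined by $\mathcal E$ sends $S_i$ to a cone of $p_i$. That cone is isomorphic, under $P_{i-1}$, to the object $S_i$ of the configuration. The isomorphism respects the actions of $A$, because an endomorphism of $S_i$ is determined by its composite with $P_{i-1}\to S_i$. So the cohomology of the fibre is the extension in Definition~\ref{defn: configuration}(2), and $p_i$ acts on $X$ by $\pm e_i$. Thus $p$ acts by $\pm\omega^8\neq0$. But $p=vu$ factors through $X_m\cong0$, a contradiction.

\emph{The variety.} The graded morphism spaces of $\T$ are finite dimensional, and the indecomposable projective modules of $A$ and of $A\otimes C$ form a full exceptional collection. By~\cite[Theorem 5.8]{Orl16}, a dg enhanced category with these two properties has a fully faithful exact functor $j$ to $D^b(Y)$ for some smooth projective $Y$. The image is generated by an exceptional collection, so it is admissible. Let $j^*$ be the left adjoint of $j$, and let $M=\bigoplus_gg$. Since $j^*j\cong1$, the functor $jMj^*$ is a separable exact monad on $D^b(Y)$. Its modules are summands of free ones, so they lie in $\T$, where the monad is $M$. Its module category is therefore $\T^G$.
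\end{proof}

\section{Arbitrary gluings}
In this section, $k$ has characteristic different from two, and $\A$ and $\B$ are any small pretriangulated dg categories with idempotent complete homotopy categories. Let $F:\A\to\B$ be a strictly unital $A_7$-functor. This means that components $F^1,\dots,F^7$ are given and satisfy the $A_\infty$-functor equations with at most seven inputs. Setting $\hom(B,X)=\B(B,FX)$ defines in particular all the low operations of Section~\ref{sec: truncated}, and hence a category $H^0\G$. We call it the \textbf{gluing along} $F$. It is the kind of gluing used in~\cite{RVdB20}.

\begin{thm}\label{thm: all gluings}
The gluing along $F$ is a full triangulated subcategory of $\T^{\mathbb Z/2}$, for an exact action of $\mathbb Z/2$ on an idempotent complete algebraic triangulated category $\T$.
\end{thm}
\begin{proof}
We work with left $\A$-modules taking values in dg $\B$-modules, and filter their pre-morphisms by $\F^j$ as before. Put $N(X)=\B(-,FX)$. Let $\bar\A$ be the quotient of $\A$ by the span of the identities, and form the truncated bar construction
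\[
N'=\bigoplus_{j\leq3}\A\otimes\bar\A[1]^{\otimes j}\otimes N .
\]
This is a dg module. Consider the usual comparison maps $s:N\to N'$ and $r:N'\to N$, given for $j,l\leq3$ by
\begin{align*}
s^j(a_j,\dots,a_1,x)&=1\otimes a_j\otimes\dots\otimes a_1\otimes x,\\
r^l(b_l,\dots,b_1,a\otimes a_j\otimes\dots\otimes a_1\otimes x)&=\pm F^{l+1+j}(b_l,\dots,b_1,a,a_j,\dots,a_1)\,x .
\end{align*}
They are closed modulo $\F^4$, since this uses only equations of $F$ with at most $3+1+3$ inputs. Strict unitality gives $rs\equiv1$ and $r^0s\equiv1$ modulo $\F^4$.

Put $\sigma=2sr-1$ and $\phi=\frac12(1+\sigma^0\sigma)$, with all components beyond the third set to zero. Then $\phi^0=1$, and modulo $\F^4$ we have
\[
\sigma^2\equiv1,\qquad\phi\sigma\equiv\sigma^0\phi,\qquad\phi s\equiv s^0r^0s\equiv s^0 .
\]
Since $\phi^0=1$, there is a unique $A_\infty$-module $N''$ with the same underlying complexes as $N'$ such that $\phi:N'\to N''$ is closed. Let $\U$ be the $A_\infty$-category with $\hom(B,X)=N''(X)(B)$. The involution $\sigma^0\equiv\phi\sigma\phi^{-1}$ of $N''$ is closed modulo $\F^4$. So it defines a truncated action of $\mathbb Z/2$ on $\U$, trivial on $\A$ and $\B$. Likewise $s^0:N\to N''$ commutes with the low operations, and its image is the space of invariants.

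Put $\T=\T(\U)$. The cones of invariant cocycles $\delta:B\to X$ are fixed objects of $\T$. The full subcategory of $\T^{\mathbb Z/2}$ on them is the gluing along $F$, because taking invariants is exact. Up to isomorphism it consists of the cones of all morphisms from $H^0\B$ to $H^0\A$ in $\T^{\mathbb Z/2}$. These two triangulated subcategories are semiorthogonal, so the cones form a triangulated subcategory.
\end{proof}

\appendix
\section{Coherent diagrams on finite posets}
Let $\mathbb D$ be a strong stable derivator defined on finite posets, and let $I$ be a finite poset. The values of $\mathbb D$ are triangulated, and restrictions and Kan extensions are exact~\cite[\S 4]{Gro13}. We write $X_i$ for the value of $X\in\mathbb D(I)$ at $i$, and $\dia X$ for its underlying diagram. Results of the following kind are well known. We include proofs to make clear that finite posets suffice.

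\begin{lem}\label{lem: lifting}
If $X,Y\in\mathbb D(I)$ satisfy $\Hom^{<0}(X_i,Y_j)=0$ for all $i,j$, then $\Hom(X,Y)\to\Hom(\dia X,\dia Y)$ is bijective. Every diagram $X:I\to\mathbb D(e)$ with $\Hom^{<0}(X_i,X_j)=0$ for all $i,j$ lifts to $\mathbb D(I)$.
\end{lem}
\begin{proof}
We use induction on $|I|$. Let $i$ be maximal and let $u:I\setminus\{i\}\to I$ be the inclusion. The object $LX=(u_!u^*X)_i$ is the homotopy colimit of $X$ over $I_{<i}$, and it has a canonical map $\ell:LX\to X_i$. The fibre of the sum of counits $u_!u^*X\oplus i_!X_i\to X$ vanishes away from $i$, and its value at $i$ is $LX$. So there is a distinguished triangle
\[
i_!LX\to u_!u^*X\oplus i_!X_i\to X\to\Sigma i_!LX
\]
whose first map is adjoint to $(1,-\ell)$. It gives an exact sequence
\[
\Hom^{-1}(LX,Y_i)\to\Hom(X,Y)\to\Hom(u^*X,u^*Y)\oplus\Hom(X_i,Y_i)\to\Hom(LX,Y_i).
\]
Apply the induction hypothesis over $I_{<i}$ with constant targets. It shows that the first group is zero, and that the last is the group of cocones from $\dia X|_{I_{<i}}$ to $Y_i$. The kernel of the last map is then $\Hom(\dia X,\dia Y)$.

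For the second claim, lift the restriction to $I\setminus\{i\}$ by induction. By the first claim, the given cocone to $X_i$ determines a map $\ell$. The cone of the map adjoint to $(1,-\ell)$ is the required lift.
\end{proof}

\begin{lem}\label{lem: Ext}
Let $\mathcal H$ be an abelian category with enough projectives and $D^b(\mathcal H)\to\mathbb D(e)$ a fully faithful exact functor. The objects of $\mathbb D(I)$ with values in $\mathcal H$ form a category equivalent to $\mathcal H^I$. Short exact sequences give distinguished triangles. There are isomorphisms $\Ext^*_{\mathcal H^I}(X,Y)\cong\Hom^*_{\mathbb D(I)}(X,Y)$, compatible with composition and with restriction to subposets.
\end{lem}
\begin{proof}
The first claim follows from Lemma~\ref{lem: lifting}, which also shows that $\Hom^{<0}$ vanishes between these objects. The cone of a monomorphism has values in $\mathcal H$ and is its cokernel, as one checks pointwise. So a short exact sequence extends to a distinguished triangle. Its connecting map is unique and natural, because $\Hom^{-1}$ vanishes.

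Composing connecting maps gives the comparison map from Yoneda extensions. It is compatible with composition, restriction and long exact sequences. Both sides vanish in positive degrees when $X=i_!P$ with $P$ projective. Every $X$ is a quotient of a finite sum of such objects, so the comparison map is bijective by dimension shifting.
\end{proof}

\begin{thebibliography}{RVdB20}
\bibitem[Bal11]{Bal11} P. Balmer, \emph{Separability and triangulated categories}, Adv. Math. 226 (2011), 4352--4372.
\bibitem[Bal16]{Bal16} P. Balmer, \emph{The derived category of an \'etale extension and the separable Neeman--Thomason theorem}, J. Inst. Math. Jussieu 15 (2016), 613--623.
\bibitem[BDS15]{BDS15} P. Balmer, I. Dell'Ambrogio and B. Sanders, \emph{Restriction to finite-index subgroups as \'etale extensions in topology, KK-theory and geometry}, Algebr. Geom. Topol. 15 (2015).
\bibitem[BKS04]{BKS04} D. Benson, H. Krause and S. Schwede, \emph{Realizability of modules over Tate cohomology}, Trans. Amer. Math. Soc. 356 (2004), 3621--3668.
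\bibitem[Che15]{Che15} X.-W. Chen, \emph{A note on separable functors and monads with an application to equivariant derived categories}, Abh. Math. Semin. Univ. Hambg. 85 (2015), 43--52.
\bibitem[Ela14]{Ela14} A. Elagin, \emph{On equivariant triangulated categories}, arXiv:1403.7027.
\bibitem[Gro13]{Gro13} M. Groth, \emph{Derivators, pointed derivators and stable derivators}, Algebr. Geom. Topol. 13 (2013), 313--374.
\bibitem[GS83]{GS83} M. Gerstenhaber and S. D. Schack, \emph{Simplicial cohomology is Hochschild cohomology}, J. Pure Appl. Algebra 30 (1983), 143--156.
\bibitem[HL26]{HL26} P. He and B. Le, \emph{From pre-triangulation to triangulation: obstructions and exact lifting}, arXiv:2609.08684.
\bibitem[Kra07]{Kra07} H. Krause, \emph{Derived categories, resolutions, and Brown representability}, Contemp. Math. 436 (2007), 101--139.
\bibitem[LN18]{LN18} I. Lagkas-Nikolos, \emph{Levelwise modules over separable monads on stable derivators}, J. Pure Appl. Algebra 222 (2018).
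\bibitem[MSS07]{MSS07} F. Muro, S. Schwede and N. Strickland, \emph{Triangulated categories without models}, Invent. Math. 170 (2007), 231--241.
\bibitem[Orl16]{Orl16} D. Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016), 59--105.
\bibitem[Ram23]{Ram23} M. Ramzi, \emph{Separability in homotopical algebra}, arXiv:2305.17236.
\bibitem[RVdB19]{RVdB19} A. Rizzardo and M. Van den Bergh, \emph{A note on non-unique enhancements}, Proc. Amer. Math. Soc. 147 (2019), 451--453.
\bibitem[RVdB20]{RVdB20} A. Rizzardo and M. Van den Bergh, \emph{A $k$-linear triangulated category without an enhancement}, Ann. of Math. 191 (2020), 393--437.
\bibitem[Sei08]{Sei08} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.
\bibitem[Sos12]{Sos12} P. Sosna, \emph{Linearisations of triangulated categories with respect to finite group actions}, Math. Res. Lett. 19 (2012), 1007--1020.
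\bibitem[Sos14]{Sos14} P. Sosna, \emph{Scalar extensions of triangulated categories}, Appl. Categ. Structures 22 (2014), 211--227.
\end{thebibliography}

\end{document}
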